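\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{{\bf Z}}
\newcommand{\RP}{{\bf RP}}
\newcommand{\nc}[1]{\langle\!\langle #1\rangle\!\rangle}
\def\co{\colon\thinspace}

\begin{document}

\title[High powers and connected sums]{A Freiheitssatz for high powers and\\ unknotting bounds for connected sums}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that a free product of $2m+1$ nontrivial groups is never normally generated by $m$ elements that are $q$-th powers, where $q$ is any odd integer above an absolute constant. As a consequence, a connected sum of $n$ nontrivial knots cannot be unknotted by fewer than $n$ generalized crossing changes of order $q$. Both results come from a reduction theorem for arbitrary systems of $q$-th power relators, which also gives a Freiheitssatz.
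\end{abstract}

\maketitle

\section{Introduction}

The weight of a group is the least number of elements that normally generate it. Weight is not additive under free product, since $\Z_2*\Z_3$ is the normal closure of the product of its two generators. Pairing off factors in this way, one can kill a free product of $2m$ cyclic groups of coprime orders with $m$ relators, and it is expected that $2m+1$ nontrivial factors always require more. For $m=1$ this is a conjecture of Gordon (see \cite[Section 1.1]{CL}), which Howie proved for cyclic factors in \cite{H2}. Chen and Lodha \cite{CL} recently showed that a free product of two nontrivial left-orderable groups has weight at least two, and they ask whether $n$ such factors force weight at least $n$. We know of no general lower bound for the weight that tends to infinity with the number of factors, even for cyclic factors of coprime orders.

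A parallel question in knot theory asks whether a connected sum of $n$ nontrivial knots has unknotting number at least $n$, see \cite[Problem 1.69(A)]{K}. Scharlemann \cite{S} settled the case $n=2$. A connected sum gives a free product on passing to the double branched cover, and an unknotting sequence gives normal generators for it. These generators are proper powers: a crossing change contributes a square, and a generalized crossing change of order $q$, which inserts $q$ full twists into two strands, contributes a $2q$-th power. Similar considerations for 2-knots led Jab{\l}onowski to a conjecture on normal generation by squares \cite[Conjecture 11.1]{J}, which is open already for three cyclic factors.

One would therefore like to know how many factors of a free product can be killed by $m$ proper powers. For a single relator, Boyer \cite{Bo} showed that a proper power never kills a free product of two nontrivial cyclic groups, and Howie \cite{H1} proved the Freiheitssatz for arbitrary factors when the exponent is at least four. For several relators, there is Romanovskii's theorem \cite{R} that in a group with $n$ generators and $m$ relators some $n-m$ of the generators are free; its proof passes through solvable quotients, which our groups need not have. Small cancellation theory also applies to several relators $r_1^q,\ldots,r_m^q$, provided that $q$ is chosen after the roots $r_j$. In the topological problems it is $q$ that is given, and nothing is known about the roots.

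In this paper we answer the question for all odd $q$ above an absolute constant $q_0$, which depends neither on the factors, nor on the roots, nor on their number. We show that if $m$ arbitrary $q$-th powers are killed in a free product of $n$ groups, then the free product of some $n-2m$ of the factors embeds in the quotient. If the factors have no involutions, then $n-2m$ improves to the optimal $n-m$ (Theorem \ref{Thm3.1}). This proves the expected bound on the weight, and the inequality asked for by Chen and Lodha, for normal generators that are $q$-th powers. It also implies that Dehn surgery on an $m$-component link in $S^3$, with all denominators divisible by $q$, produces at most $m$ prime summands other than $\RP^3$ (Theorem \ref{Thm4.3}). That is an analogue for links of the theorem of Gordon and Luecke \cite{GL} that non-integral surgery on a knot gives an irreducible manifold. Finally, it gives the sharp lower bound $n$ for the number of generalized crossing changes of order $q$ needed to unknot a sum of $n$ nontrivial knots (Theorem \ref{Thm5.4}).

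We do not settle the unrestricted problems. Arbitrary relators, squares and ordinary crossing changes are beyond the method, as is every exponent whose odd part is less than $q_0$.

The argument runs as follows. Its one deep algebraic ingredient is Ol'shanskii's graded small cancellation theory over free products \cite{O}, which we quote. That theory handles relators $B_j^q$ whose roots satisfy certain inductive minimality conditions. Rewriting a presentation by powers in such a graded form is a familiar device in the study of Burnside groups; see \cite{Bt} for partial Burnside quotients of free groups. Over a free product the rewriting can break down, because a root may become conjugate into a factor modulo the other relators. The factor may then collapse, which alters all the remaining roots and can set off further collapses. We control this process by choosing roots of least total length among all systems of $m$ powers that imply the given ones. At the first failure of the minimality conditions, we kill either one factor or two involutions, and one of the relators then follows from the others. Every collapse thus uses up a relator, and there are at most $m$ of them.

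The paper is arranged in four further sections. Section \ref{Sec2} proves the reduction theorem for arbitrary free products. Section \ref{Sec3} derives the Freiheitssatz and a lower bound for the rank of the quotient. Section \ref{Sec4} treats Dehn surgery on links, and Section \ref{Sec5} gives the application to connected sums of knots.

\section{A reduction theorem for $q$-th power relators}\label{Sec2}

We use the following conventions:
\begin{enumerate}
\item $G=A_1*\cdots*A_n$ is a free product of $n\geq 1$ arbitrary groups. Trivial factors are allowed unless we say otherwise.
\item A {\em letter} is a nontrivial element of a factor, and $|g|$ is the number of letters in the normal form of $g\in G$.
\item An {\em involution} is an element of order exactly two, and $\nc{S}$ denotes the normal closure of a set $S$.
\item The exponent $q$ is a positive odd integer.
\end{enumerate}

\begin{defn}\label{Def2.1}
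Let $B_1,\ldots,B_k\in G$ satisfy $|B_1|\leq\cdots\leq|B_k|$, and set
$$G_j=G/\nc{B_l^q : |B_l|<|B_j|}.$$
We call $B_1,\ldots,B_k$ a {\em system of periods} if, for every $j$, we have $|B_j|\geq 2$ and the following hold in the group $G_j$:
\begin{enumerate}
\item[(P1)] $B_j$ is not conjugate to a power of any $C\in G$ with $|C|<|B_j|$,
\item[(P2)] $B_j$ is not conjugate to $B_l^{\pm1}$ for any $l<j$ with $|B_l|=|B_j|$, and
\item[(P3)] $B_j$ is not a product of two involutions.
\end{enumerate}
\end{defn}

The conditions at the index $j$ involve only $B_1,\ldots,B_j$. Hence every initial segment of a system of periods, including the empty one, is again a system of periods. By (P1), each $B_j$ is cyclically reduced and is not conjugate in $G_j$ to an element of a factor or to a power of a shorter period.

\begin{thm}[Ol'shanskii {\cite[\S\S33--34]{O}}]\label{Thm2.2}
There is an absolute constant $q_0\geq3$ with the following property. Let $q\geq q_0$ be odd, let $B_1,\ldots,B_k$ be a system of periods in a free product $G$, and put $Q=G/\nc{B_1^q,\ldots,B_k^q}$.
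\begin{enumerate}
\item[(a)] If $g\in G$ is nontrivial and has trivial image in $Q$, then the cyclically reduced form of $g$, read as a cyclic word, contains some $B_j^{\pm1}$ as a subword. In particular, every factor embeds in $Q$.
\item[(b)] Each $B_j$ has order $q$ in $Q$. Every element of finite order in $Q$ is conjugate to a power of some $B_j$ or to an element of a factor.
\end{enumerate}
\end{thm}

In the terminology of \cite{O}, the word $B_j$ is a period of rank $i=|B_j|$, the group $G_j$ is $G(i-1)$, and all our relators are of the first type. The theory permits relators to be imposed for any chosen set of periods in each rank, and this freedom is essential below. Part (a) expresses the fact that a reduced diagram of positive rank has a cell with a long contiguity of rank zero to the boundary \cite[Theorem 22.2]{O}.

{\em From now on, $q$ is a fixed odd integer with $q\geq q_0$.}

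\begin{lem}\label{Lem2.3}
For any $r_1,\ldots,r_m\in G$ there are $B_1,\ldots,B_m\in G$ with
\begin{equation}\label{Eq2.1}
\nc{r_1^q,\ldots,r_m^q}\subseteq\nc{B_1^q,\ldots,B_m^q}
\end{equation}
such that either $B_1,\ldots,B_m$ is a system of periods, or there is an index $j$ for which one of the following holds in $G/\nc{B_l^q: l\neq j}$:
\begin{enumerate}
\item[A.] $B_j$ is conjugate to the image of an element of a factor.
\item[B.] $B_j$ equals the image of $gsg^{-1}\cdot hth^{-1}$, where $g,h\in G$ and each of $s,t$ is an involution in a factor.
\end{enumerate}
\end{lem}

\begin{proof}
The tuple $(r_1,\ldots,r_m)$ satisfies \eqref{Eq2.1}. Among all $m$-tuples that satisfy it, choose one with $|B_1|+\cdots+|B_m|$ minimal, and order its entries by length. Suppose that it is not a system of periods, and let $j$ be the first index at which a requirement of Definition \ref{Def2.1} fails. If $|B_j|\leq1$, we are in case A. So assume that $|B_j|\geq2$, and let $B_1,\ldots,B_p$ be the entries shorter than $B_j$. Since $p<j$, they form a system of periods, and $G_j=G/\nc{B_1^q,\ldots,B_p^q}$.

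Suppose that (P1) fails, so that $B_j$ is conjugate in $G_j$ to a power of some $C$ with $|C|<|B_j|$. Then
$$B_j^q\in\nc{B_1^q,\ldots,B_p^q,C^q}.$$
Replacing $B_j$ by $C$ preserves \eqref{Eq2.1} and lowers the total length, which is impossible. If (P2) fails for some $l<j$, then $B_j^q\in\nc{B_1^q,\ldots,B_p^q,B_l^q}$, and replacing $B_j$ by $1$ gives the same contradiction.

Hence (P3) fails, and $B_j$ is a product of two involutions of $G_j$. We apply Theorem \ref{Thm2.2} to $B_1,\ldots,B_p$. The powers of these periods have odd order in $G_j$, so by part (b) each involution of $G_j$ is conjugate to an element of a factor. That element is an involution of the factor, by part (a). This gives the equation of case B in $G_j$, and therefore in its quotient $G/\nc{B_l^q:l\neq j}$.
\end{proof}

The next definition measures how much is lost when we pass to a quotient of a factor in cases A and B.

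\begin{defn}\label{Def2.4}
For a group $A$, set
$$e(A)=\begin{cases}
0&\text{if $A$ is trivial},\\
\tfrac12&\text{if $A$ is the normal closure of an involution},\\
1&\text{otherwise}.
\end{cases}$$
\end{defn}

If $s\in A$ and $s^2=1$, then
\begin{equation}\label{Eq2.2}
e(A/\nc{s})\geq e(A)-\tfrac12.
\end{equation}
Indeed, there is nothing to prove unless $e(A)=1$, and in that case $A/\nc{s}$ is nontrivial.

\begin{thm}\label{Thm2.5}
Let $r_1,\ldots,r_m\in G$. There are an integer $0\leq k\leq m$, quotients $\bar A_i$ of the groups $A_i$, and a system of periods $B_1,\ldots,B_k$ in $\bar G=\bar A_1*\cdots*\bar A_n$ with the following properties:
\begin{enumerate}
\item The projection $G\to\bar G$ induces an epimorphism
$$G/\nc{r_1^q,\ldots,r_m^q}\longrightarrow\bar Q:=\bar G/\nc{B_1^q,\ldots,B_k^q}.$$
\item $\sum_i e(\bar A_i)\geq\sum_i e(A_i)-(m-k)$.
\item The projection $A_i\to\bar A_i$ is an isomorphism for all but at most $2(m-k)$ indices.
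\item If no $A_i$ contains an involution, then $A_i\to\bar A_i$ is an isomorphism for all but at most $m-k$ indices.
\end{enumerate}
\end{thm}

\begin{proof}
We use induction on $m$, for all free products at once. For $m=0$, take $\bar G=G$ and the empty system. For $m\geq1$, let $B_1,\ldots,B_m$ be given by Lemma \ref{Lem2.3}. If they form a system of periods, take $\bar G=G$ and $k=m$.

Otherwise let $j$ be the index in the lemma, and define quotients $A_i'$ of the factors as follows. In case A, replace the factor in question by the trivial group and leave the others alone. In case B, divide each $A_i$ by the normal closure of those of $s,t$ that lie in it. Let $\pi\co G\to G'=A_1'*\cdots*A_n'$ be the projection. In both cases $\pi(B_j)$ lies in $\nc{\pi(B_l)^q:l\neq j}$. By \eqref{Eq2.1}, $\pi$ therefore induces an epimorphism
\begin{equation}\label{Eq2.3}
G/\nc{r_1^q,\ldots,r_m^q}\longrightarrow G'/\nc{\pi(B_l)^q:l\neq j}.
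\end{equation}

At most one factor has changed in case A, and at most two in case B. Moreover $\sum_ie(A_i')\geq\sum_ie(A_i)-1$. This is clear in case A, and in case B it follows from two applications of \eqref{Eq2.2}. If no $A_i$ contains an involution, then case B cannot occur, and no $A_i'$ contains an involution either.

The right side of \eqref{Eq2.3} has only $m-1$ relators. We apply the inductive hypothesis to $G'$ and the elements $\pi(B_l)$ with $l\neq j$, and compose the resulting epimorphism with \eqref{Eq2.3}. Properties (1)--(4) follow.
\end{proof}

\section{The Freiheitssatz and the rank of the quotient}\label{Sec3}

We now combine Theorem \ref{Thm2.5} with the properties of the groups $\bar Q$. Part (a) of Theorem \ref{Thm2.2} leads to the Freiheitssatz.

\begin{thm}\label{Thm3.1}
Let $r_1,\ldots,r_m$ be any elements of $G=A_1*\cdots*A_n$. There is a set $J\subseteq\{1,\ldots,n\}$ with $|J|\geq n-2m$ such that the natural map
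$$\mathop{*}_{i\in J}A_i\longrightarrow G/\nc{r_1^q,\ldots,r_m^q}$$
is injective. If no $A_i$ contains an involution, one can take $|J|\geq n-m$.

In particular, a free product of $2m+1$ nontrivial groups, or of $m+1$ nontrivial groups without involutions, is not normally generated by $m$ elements that are $q$-th powers.
\end{thm}

\begin{proof}
Take $k$, $\bar G$ and $B_1,\ldots,B_k$ from Theorem \ref{Thm2.5}. Let $J$ consist of the indices $i$ such that $A_i\to\bar A_i$ is an isomorphism and no $B_j$ has its first letter in $\bar A_i$. Then $|J|\geq n-2(m-k)-k\geq n-2m$. If there are no involutions, then $|J|\geq n-(m-k)-k=n-m$.

Let $g\neq1$ lie in the free product of the factors indexed by $J$. Its image in $\bar G$ is nontrivial, and all letters of the cyclically reduced form of this image lie in factors indexed by $J$. Each $B_j^{\pm1}$ has a letter in some other factor. By Theorem \ref{Thm2.2}(a), $g$ is nontrivial in $\bar Q$, and hence also in $G/\nc{r_1^q,\ldots,r_m^q}$.
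\end{proof}

\begin{rem}\label{Rem3.2}
The bound $n-m$ is optimal, since the $q$-th power of a generator kills a cyclic factor of order prime to $q$. The theorem covers relators $r_j^{N_j}$ with different exponents, as long as all the $N_j$ are multiples of $q$. Removing the common divisor would be as hard as the unrestricted weight problem, because an arbitrary relator $w$ has the same normal closure as the pair $w^q,w^{q+2}$.
\end{rem}

For surgery in manifolds other than $S^3$, we need a lower bound for the number of generators of the quotient. We obtain it by a dimension count of the kind used by Peterson and Thom \cite{PT} for presentations with torsion relators. Such a count requires one to know beforehand that the factors and the periods do not collapse, and Theorem \ref{Thm2.2} supplies this. We put $1/|A|=0$ when $A$ is infinite.

\begin{lem}\label{Lem3.3}
Let $B_1,\ldots,B_k$ be a system of periods in $G$. If $Q=G/\nc{B_1^q,\ldots,B_k^q}$ is generated by $d$ elements, then
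$$d\geq\sum_{i=1}^n\Big(1-\frac1{|A_i|}\Big)-\frac kq.$$
\end{lem}

\begin{proof}
Let $G$ act on $V=\ell^2(Q)$ by left translation. For closed subspaces of $V^n$ that are invariant under right translation we use the von Neumann dimension, see \cite[Chapter 1]{L}. It satisfies $\dim V=1$, and the kernel of a bounded equivariant map $W\to W'$ has dimension at least $\dim W-\dim W'$. The vectors of $V$ fixed by a subgroup $H\leq Q$ form a subspace of dimension $1/|H|$.

For $\xi=(\xi_1,\ldots,\xi_n)\in V^n$ there is a unique map $c_\xi\co G\to V$ with
$$c_\xi(gh)=c_\xi(g)+g\,c_\xi(h)\quad\text{and}\quad c_\xi(a)=a\xi_i-\xi_i\ \text{ for }a\in A_i.$$
For fixed $g$, the map $\xi\mapsto c_\xi(g)$ is given by left multiplication by elements of the group ring of $Q$. It is therefore bounded and commutes with right translation. The vector
$$c_\xi(B_j^q)=(1+B_j+\cdots+B_j^{q-1})\,c_\xi(B_j)$$
is fixed by $B_j$, which has order $q$ in $Q$. Consequently
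$$W=\{\xi\in V^n : c_\xi(B_j^q)=0\text{ for }j=1,\ldots,k\}$$
has dimension at least $n-k/q$.

On the kernel of $G\to Q$, the map $c_\xi$ is a homomorphism and satisfies $c_\xi(gxg^{-1})=g\,c_\xi(x)$. For $\xi\in W$ it thus vanishes on this kernel and descends to $Q$. Evaluation on $d$ generators of $Q$ defines a bounded equivariant map $W\to V^d$. If $\xi$ is in its kernel, then $c_\xi=0$, so that each $\xi_i$ is fixed by $A_i$. The factors embed in $Q$, and so this kernel has dimension at most $\sum_i1/|A_i|$. Hence $n-k/q-d\leq\sum_i1/|A_i|$.
\end{proof}

\begin{thm}\label{Thm3.4}
Let $r_1,\ldots,r_m$ be any elements of $G=A_1*\cdots*A_n$. If $G/\nc{r_1^q,\ldots,r_m^q}$ is generated by $d\geq0$ elements, then
$$\sum_{i=1}^ne(A_i)\leq m+\tfrac32\,d.$$
If all the $A_i$ are nontrivial and torsion-free, then $n\leq m+d$.
\end{thm}

\begin{proof}
The group $\bar Q$ of Theorem \ref{Thm2.5} is also generated by $d$ elements. Every group $A$ satisfies $1-1/|A|\geq\frac23e(A)$, as one checks separately for $|A|=1$, $|A|=2$ and $|A|\geq3$. Lemma \ref{Lem3.3} and Theorem \ref{Thm2.5}(2) now give
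$$d\geq\tfrac23\Big(\sum_ie(A_i)-(m-k)\Big)-\frac kq\geq\tfrac23\Big(\sum_ie(A_i)-m\Big).$$
If the factors are nontrivial and torsion-free, then at least $n-(m-k)$ of the $\bar A_i$ are infinite by Theorem \ref{Thm2.5}(4). In this case Lemma \ref{Lem3.3} gives $d\geq n-(m-k)-k/q\geq n-m$.
\end{proof}

\section{Prime summands of surgeries on links}\label{Sec4}

In this section all 3-manifolds are connected and orientable. The {\em distance} of a Dehn surgery on a knot is the geometric intersection number of the surgery slope with the meridian. For $a/b$ surgery in $S^3$, it equals $|b|$.

\begin{lem}\label{Lem4.1}
Let $P$ be a closed prime 3-manifold other than $S^3$. Then $e(\pi_1(P))=\frac12$ if $P=\RP^3$, and $e(\pi_1(P))=1$ otherwise.
\end{lem}

\begin{proof}
If $\pi_1(P)$ is infinite, then $P$ is aspherical or is $S^1\times S^2$, and $\pi_1(P)$ is torsion-free. If $\pi_1(P)$ is finite, then by Perelman's theorem \cite{MT} we have $P=S^3/\Gamma$ for a nontrivial subgroup $\Gamma\subset SO(4)$ acting freely. An involution of $\Gamma$ does not have the eigenvalue $1$, so it equals $-I$ and is central. It normally generates $\Gamma$ only when $\Gamma=\{\pm I\}$.
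\end{proof}

\begin{lem}\label{Lem4.2}
Suppose that $M$ is obtained from a closed 3-manifold $Y$ by Dehn surgery on an $m$-component link, with every distance divisible by $q$. Then there are $r_1,\ldots,r_m\in\pi_1(M)$ such that $\pi_1(M)/\nc{r_1^q,\ldots,r_m^q}$ is a quotient of $\pi_1(Y)$.
\end{lem}

\begin{proof}
Let $X$ be the link exterior. Denote the meridians by $\mu_j$, the surgery slopes by $\alpha_j$, and the distances by $\Delta_j$. In the $j$-th solid torus attached to form $M$, the curve $\mu_j$ is homotopic to $\gamma_j^{\pm\Delta_j}$, where $\gamma_j$ is the core. With $r_j=\gamma_j^{\Delta_j/q}$ we obtain
$$\pi_1(M)/\nc{r_1^q,\ldots,r_m^q}=\pi_1(X)/\nc{\alpha_1,\ldots,\alpha_m,\mu_1,\ldots,\mu_m}.$$
This is a quotient of $\pi_1(X)/\nc{\mu_1,\ldots,\mu_m}=\pi_1(Y)$.
\end{proof}

\begin{thm}\label{Thm4.3}
Let $Y$ be a closed 3-manifold whose fundamental group is generated by $d$ elements. Suppose that $M$ is obtained by Dehn surgery on an $m$-component link in $Y$, with every distance divisible by $q$. If the prime decomposition of $M$ has $t$ summands homeomorphic to $\RP^3$ and $n$ other summands, then
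$$n+\tfrac12\,t\leq m+\tfrac32\,d.$$
In particular, $n\leq m$ when $Y=S^3$.
\end{thm}

\begin{proof}
The group $\pi_1(M)$ is the free product of the fundamental groups $A_i$ of the prime summands, and $\sum_ie(A_i)=n+\frac12t$ by Lemma \ref{Lem4.1}. The inequality follows from Lemma \ref{Lem4.2} and Theorem \ref{Thm3.4}.
\end{proof}

For $Y=S^3$, equality is attained by $(q+1)/q$ surgery on each component of the $m$-component unlink.

\section{Unknotting connected sums}\label{Sec5}

We write $\Sigma(L)$ for the double cover of $S^3$ branched along a link $L$, and $b(J)$ for the bridge number of a knot $J$.

\begin{defn}\label{Def5.1}
A {\em $q$-replacement} on a link removes a rational tangle of slope $a/b$ and inserts one of slope $a'/b'$, where $q$ divides $ab'-a'b$.
\end{defn}

A generalized crossing change of order $q$ replaces the tangle $1/0$ by the tangle $\pm1/(2q)$, so it is a $q$-replacement. The same is true of the insertion of any multiple of $q$ half twists into two adjacent strands.

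\begin{lem}\label{Lem5.2}
If the link $L'$ is obtained from the link $L$ by a sequence of $m$ successive $q$-replacements, then $\Sigma(L')$ is obtained by Dehn surgery on an $m$-component link in $\Sigma(L)$, with every distance divisible by $q$.
\end{lem}

\begin{proof}
The double cover of a ball branched along a rational tangle is a solid torus, and the slope of the tangle determines its meridian. A single replacement therefore changes the double branched cover by a Dehn surgery of distance $|ab'-a'b|$ on a knot; this is the Montesinos trick \cite{M}. Suppose that the first $j$ replacements have been realized by surgery on a $j$-component link in $\Sigma(L)$. By general position, the next surgery knot can be isotoped off the cores of the attached solid tori, and then off the solid tori themselves. It now lies in the exterior of the link, and we add it as a new component. Its meridian and surgery slope are carried along by the isotopy, so the distance is unchanged.
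\end{proof}

\begin{prop}\label{Prop5.3}
Let $K_1,\ldots,K_n$ be nontrivial knots in $S^3$. If $K_1\#\cdots\#K_n$ is obtained from a knot $J$ by a sequence of $m$ successive $q$-replacements, then
$$n\leq m+\tfrac32\,(b(J)-1).$$
\end{prop}

\begin{proof}
We have $\Sigma(K_1\#\cdots\#K_n)=\Sigma(K_1)\#\cdots\#\Sigma(K_n)$. By Waldhausen's theorem \cite{W}, the double branched cover of a nontrivial knot is not $S^3$. Its first homology has odd order, so it has no $\RP^3$ summand. Thus $\Sigma(K_1\#\cdots\#K_n)$ has at least $n$ prime summands other than $\RP^3$. A minimal bridge sphere of $J$ lifts to a Heegaard surface of genus $b(J)-1$ in $\Sigma(J)$, so $\pi_1(\Sigma(J))$ is generated by $b(J)-1$ elements. Now apply Lemma \ref{Lem5.2} and Theorem \ref{Thm4.3}.
\end{proof}

The inverse of a $q$-replacement is a $q$-replacement, and the unknot has bridge number one. On the other hand, a twist knot with $q$ full twists is nontrivial and is unknotted by one generalized crossing change of order $q$. Proposition \ref{Prop5.3} therefore yields our final result.

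\begin{thm}\label{Thm5.4}
Let $q\geq q_0$ be odd, and let $K_1,\ldots,K_n$ be any nontrivial knots in $S^3$. Every sequence of $q$-replacements that unknots $K_1\#\cdots\#K_n$ has length at least $n$. In particular, this knot cannot be unknotted by fewer than $n$ generalized crossing changes whose orders are multiples of $q$. The bound is attained for every $n$ and every such $q$. \qed
\end{thm}

\end{document}
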